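\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\tp}{{\rm tp}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\proof}{\noindent{\it Proof.\ }}
\newcommand{\qed}{\hfill\rule{4pt}{9pt}\par\medbreak}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\title{Definability of initial segments without diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $M$ be a structure for a first order language $L$, and let $P$ be a
unary predicate symbol outside $L$. A set $I\subset M$ is {\it implicitly
definable} in $M$ when some $L\cup\{P\}$-sentence, possibly with
parameters, holds in $(M,I)$ and fails for every other interpretation of
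$P$. Since uniqueness is required in a single structure, Beth's theorem
does not apply, and $I$ need not be first order definable.
Shelah and Tsuboi [7] showed that this can happen for the standard part
of a nonstandard model of Peano arithmetic ($PA$). They deduced it from
their main theorem, which concerns arbitrary countable theories with a
linear order, a successor and a function coding finite maps
(Theorem \ref{main} below).

Their proof has three stages. Assuming diamond principles, they quote
from Shelah's theory of bigness [6] a model of cardinality $\lambda^+$
whose Dedekind cuts of cofinality $(\lambda^+,\lambda^+)$ are all
definable. Next they expand this model by a tree whose branches represent
cuts. Finally they remove the diamonds by Shelah's absoluteness theorem
for trees without undefinable branches [5]. A diamond followed by
absoluteness is also the usual route to related results; the appendix of
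[1] is a recent account. We know of no other proof of their theorem.

Here we prove the theorem directly in ZFC, with the same hypotheses, the
same sentence and a model of the same cardinality $\aleph_1$. All three
stages disappear, and no types have to be omitted. The tools are
compactness, Zorn's lemma, the Tarski--Vaught test, elementary chains and
the existence of saturated homogeneous extensions.

In \S 2 we introduce {\it mild} extensions. Mildness is a transitive
relation which controls all cuts at once, so that no cut has to be
guessed in advance. We obtain mild extensions by a Henkin construction in
which the partial type at each step is maximal among those invariant over
a finite set. In \S 3 we show that the union of a suitable
$\omega_1$-chain of mild extensions is the required model.

The covering property in Claim \ref{chain}(b) and its use in Claim
\ref{gap} come from [7]. For $PA$, the sentence $\psi^*$ of [7] expresses
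semiregularity in the sense of Kirby and Paris [3]. Claim \ref{last} is
patterned on the known proof that the union of an $\omega_1$-chain of
proper conservative extensions of models of $PA$ is rather classless
(see [4, Chapter 2]). Maximal invariant partial types are also familiar:
they correspond to minimal subflows of a type space. What we believe to
be new is Proposition \ref{extension} and its use in place of diamonds
and absoluteness.

Throughout, $L$ is countable and contains a binary relation symbol $<$,
and $T$ is a complete $L$-theory in which $<$ is a linear order.
We write $L(A)$ for $L$ with constants for the elements of $A$.
``Definable'' allows parameters, and ``$A$-definable'' allows parameters
from $A$ only. An initial segment is any downward closed set.
The symbols $\subset$ and $\prec$ allow equality.

\section{Extension result}

We begin with the two notions on which the proof rests.

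\begin{definition}\rm
Let $M\models T$, $A\subset M$ and $c,d\in M$. We say that $A$
{\it separates $c$ from $d$} if some $A$-definable initial segment
contains $c$ but not $d$.
\end{definition}

This relation is unchanged when $M$ is replaced by an elementary
extension, so we need not mention the model.

\begin{definition}\rm
An elementary extension $N$ of $M$ is {\it mild}, written $M\prec^* N$,
if for every finite $B\subset N$ there is a finite $A\subset M$ such
that, for all $c,d\in M$,
$$
B \text{ separates $c$ from $d$}\quad\Longrightarrow\quad
A \text{ separates $c$ from $d$}.
$$
\end{definition}

\begin{remark}\label{transitive}\rm
The relation $\prec^*$ is reflexive, and applying the definition twice
shows that it is transitive. The union of a $\prec^*$-chain is a mild
extension of each member, since any finite subset of the union lies in
some member.
\end{remark}

For the rest of this section fix a countable $M\models T$. Take
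$\Mon\succ M$ which is $\aleph_0$-saturated and strongly
$\aleph_0$-homogeneous. This means that every type over a finite subset of
$\Mon$ is realized in $\Mon$, and that finite tuples of the same type are
conjugate under an automorphism of $\Mon$. Every structure has such an
elementary extension (see [2, Chapter 10]).

By a {\it partial type} $p(\bar x)$ we mean a set of $L(\Mon)$-formulas in
the variables $\bar x$ which is finitely satisfiable in $\Mon$.
Let $\Aut(\Mon/A)$ be the group of automorphisms fixing $A$ pointwise.
We call $p$ {\it $A$-invariant} if $\varphi(\bar x,\bar c)\in p$ implies
$\varphi(\bar x,\sigma\bar c)\in p$ for all $\sigma\in\Aut(\Mon/A)$.
By Zorn's lemma, every $A$-invariant partial type extends to a maximal
$A$-invariant partial type in the same variables. The latter need not be
a complete type.

\begin{proposition}\label{extension}
Let $\Sigma(x_0)$ be an $\emptyset$-invariant partial type. Then $M$ has
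a countable mild extension $N$ with an element satisfying all the
$L(M)$-formulas in $\Sigma$.
\end{proposition}

The main point is the following consequence of maximality.

\begin{claim}\label{maximal}
Let $A\subset\Mon$ be finite, let $p(\bar x)$ be a maximal $A$-invariant
partial type, and let $\bar e$ realize $p$ in an elementary extension of
$\Mon$. If $c,d\in\Mon$ and $\bar e$ separates $c$ from $d$, then $A$
separates $c$ from $d$.
\end{claim}

\proof
Choose an $L$-formula $\varphi(\bar x,y)$ such that $\varphi(\bar e,y)$
defines an initial segment containing $c$ but not $d$. After replacing
$\varphi$ by $\exists z\,(y\leq z\wedge\varphi(\bar x,z))$, we may assume
that it defines an initial segment for every value of $\bar x$.
Let $O$ be the orbit of $c$ under $\Aut(\Mon/A)$, and put
$$
q=p\cup\{\varphi(\bar x,c'):c'\in O\}.
$$
The set $p\cup\{\varphi(\bar x,c)\}$ is finitely satisfiable, as $\bar e$
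realizes it. By the invariance of $p$, so is
$p\cup\{\varphi(\bar x,c')\}$ for each $c'\in O$. Among finitely many
formulas $\varphi(\bar x,c')$, the one with the largest $c'$ implies the
others. Hence $q$ is finitely satisfiable. It is also $A$-invariant, so
$q=p$ by maximality. Thus $\varphi(\bar e,c')$ holds for all $c'\in O$,
and every element of $O$ is below $d$.

By homogeneity, $O$ is the set of realizations of $\tp(c/A)$ in $\Mon$.
By saturation over $A\cup\{d\}$, there is therefore a formula
$\chi(z)\in\tp(c/A)$ with $\Mon\models\forall z\,(\chi(z)\rightarrow z<d)$.
The $L(A)$-formula $\exists z\,(y\leq z\wedge\chi(z))$ defines an initial
segment containing $c$ but not $d$.
\qed

\noindent{\it Proof of Proposition \ref{extension}.}
List all $L(M)$-formulas with free variables among $y,x_0,x_1,\ldots$ as
$\theta_n(x_0,\ldots,x_n,y)$ $(n\in\omega)$, allowing repetitions and
dummy variables. Let $A_n\subset M$ be the finite set of parameters
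occurring in the $\theta_k$ with $k<n$. In particular $A_0=\emptyset$.

We choose maximal $A_n$-invariant partial types $p_n(x_0,\ldots,x_n)$ by
recursion. Let $p_0$ extend $\Sigma$, and let $p_{n+1}$ extend
$$
p_n\cup\{(\exists y\,\theta_n(x_0,\ldots,x_n,y))\rightarrow
\theta_n(x_0,\ldots,x_n,x_{n+1})\}.
$$
This set is finitely satisfiable because $x_{n+1}$ is a new variable. It
is $A_{n+1}$-invariant because $A_{n+1}$ contains $A_n$ and the parameters
of $\theta_n$.

Let $(e_n)_{n\in\omega}$ realize $\bigcup_n p_n$ in some $\Mon'\succ\Mon$,
and put $N=\{e_n:n\in\omega\}$. The formulas $y=m$ $(m\in M)$ occur in our
list, so $M\subset N$. By the Tarski--Vaught test $N\prec\Mon'$, and hence
$M\prec N$. The element $e_0$ satisfies in $N$ the $L(M)$-formulas of
$\Sigma$. Finally, any finite $B\subset N$ is contained in some
$\{e_0,\ldots,e_n\}$. By Claim \ref{maximal} for $p_n$, whenever $B$
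separates $c\in M$ from $d\in M$, so does $A_n$. Thus $M\prec^* N$.
\qed

\section{Definability result}

Our goal for arithmetic is the following.

\begin{theorem}[Shelah--Tsuboi]\label{arithmetic}
Every completion of $PA$ has a nonstandard model whose standard part is
implicitly definable.
\end{theorem}

We first recall the general setting of [7]. From now on $L$ also has a
constant $0$ and a unary function symbol $S$, and $F(x,y)$ is a partial
function defined by an $L$-formula. In the models of $T$ we require:
\begin{itemize}
\item $0$ is the least element, and $S(x)$ is the least element above $x$;
\item for each $n\in\omega$, all distinct $y_1,\ldots,y_n$ and all
$z_1,\ldots,z_n$, some $x$ satisfies $F(x,y_i)=z_i$ for $i=1,\ldots,n$.
\end{itemize}
The elements $S^n(0)$ $(n\in\omega)$ are called {\it standard}. They form
an initial segment, the {\it standard part}. For $a,b$ in a model $M$ we
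use the notation
$$
F[a,b]=\{u\in M: M\models\exists y\,(y<b\wedge F(a,y)=u)\}.
$$
Let $\psi^*(P)$ be the $L\cup\{P\}$-sentence which holds in $(M,I)$
exactly when
\begin{enumerate}
\item $I$ is a proper initial segment containing $0$ and closed under $S$;
\item for all $a\in M$ and $b\in I$, some $c\in I$ is greater than every
element of $F[a,b]\cap I$.
\end{enumerate}

\begin{definition}\rm
A model $M$ of $T$ is {\it $\psi^*$-appropriate} if it has a nonstandard
element, and every $I\subset M$ with $(M,I)\models\psi^*(P)$ is the
standard part or is definable in the $L$-structure $M$.
\end{definition}

\begin{remark}\label{PA}\rm
A completion of $PA$ fits this setting, with $S(x)=x+1$ and with $F(x,y)$
the $y$-th term of the sequence coded by $x$. In a nonstandard model the
standard part satisfies $\psi^*$, since $F[a,b]$ is finite for standard
$b$. By the induction scheme, no definable set satisfies condition 1. So
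in a $\psi^*$-appropriate model of $PA$ the standard part is the only
solution of $\psi^*$.
\end{remark}

By this remark, Theorem \ref{arithmetic} follows from the next statement,
whose first sentence is the main theorem of [7].\footnote{It is Theorem 10
in the arXiv version. That statement has $T^*$ for $T$; this is an
auxiliary expansion introduced later in the proof, and the model finally
shown to be appropriate is an $L$-reduct. Also, the formula given there
for condition 2 omits the bound on $y$ which is present in its verbal
form. We follow the verbal form. Omitting the bound only strengthens
$\psi^*$, so Theorem \ref{main} holds under that reading too.}

\begin{theorem}\label{main}
$T$ has a $\psi^*$-appropriate model. Such a model can be found of
cardinality $\aleph_1$ and elementarily extending any given countable
model of $T$.
\end{theorem}

The proof consists of three claims. By compactness, the given model has a
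countable elementary extension $M_0$ with a nonstandard element.

\begin{claim}\label{chain}
There is a continuous, strictly increasing elementary chain
$\langle M_i:i<\omega_1\rangle$ of countable models, starting with $M_0$,
whose union $M$ satisfies:
\begin{description}
\item{(a)} $M_i\prec^* M$ for every $i<\omega_1$;
\item{(b)} for every countable $X\subset M$ and every nonstandard
$b\in M$, there is $a\in M$ with $X\subset F[a,b]$.
\end{description}
\end{claim}

\proof
Given $M_i$, choose $\Mon\succ M_i$ as in \S 2, and let $\Sigma(x_0)$
consist of the formulas
$$
x_0\neq m\ \wedge\ \exists y\,(y<b\wedge F(x_0,y)=m)
\qquad(m,b\in\Mon,\ b\text{ nonstandard}).
$$
For any $m_0,\ldots,m_{k-1}\in\Mon$ there is $x$ with $F(x,S^j(0))=m_j$
for all $j<k$. There are infinitely many such $x$, since $F(x,S^k(0))$ can
still be prescribed freely, and so one of them differs from all the $m_j$.
Hence $\Sigma$ is finitely satisfiable. It is $\emptyset$-invariant because
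automorphisms preserve the standard part. Proposition \ref{extension}
gives a countable mild extension $M_{i+1}$ of $M_i$ and
$a_i\in M_{i+1}\setminus M_i$ such that $M_i\subset F[a_i,b]$ for every
nonstandard $b\in M_i$. At limit stages take unions.

By Remark \ref{transitive} and induction on $j$, we have
$M_i\prec^* M_j$ for $i\leq j\leq\omega_1$, where $M_{\omega_1}=M$. This
gives (a). For (b), choose $i<\omega_1$ with $X\cup\{b\}\subset M_i$ and
take $a=a_i$.
\qed

Fix this chain. Its union $M$ has cardinality $\aleph_1$.

\begin{claim}\label{gap}
Suppose that $(M,I)\models\psi^*(P)$, and that $I$ is neither the standard
part nor definable. Then for every countable $X\subset M$ there are
$c\in I$ and $d\in M\setminus I$ with $X\cap[c,d]=\emptyset$.
\end{claim}

\proof
As $I$ properly includes the standard part, it has a nonstandard element
$b$. By (b), choose $a$ with $X\subset F[a,b]$. By $\psi^*$, choose
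$c\in I$ greater than every element of $F[a,b]\cap I$. The set
$$
J=\{v\in M:\text{ no $u\in F[a,b]$ satisfies $c\leq u\leq v$}\}
$$
is definable and includes $I$. Since $I$ is not definable, there is
$d\in J\setminus I$. Then $c$ and $d$ are as required.
\qed

\begin{claim}\label{last}
$M$ is $\psi^*$-appropriate.
\end{claim}

\proof
$M$ has a nonstandard element. So if the claim fails, there is a set $I$
as in Claim \ref{gap}.

We first show that for each $i<\omega_1$ there are $c\in I$ and
$d\in M\setminus I$ such that $M_i$ does not separate $c$ from $d$.
There are only countably many $M_i$-definable initial segments $D$ of $M$,
and none of them equals $I$. For each $D$ pick a point $u_D$ of the
symmetric difference $D\mathbin{\triangle}I$. By Claim \ref{gap}, there are
$c\in I$ and $d\in M\setminus I$ such that $[c,d]$ contains no $u_D$. If
some $D$ contained $c$ but not $d$, we would have
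$u_D\in D\mathbin{\triangle}I\subset[c,d]$. So $M_i$ does not separate $c$
from $d$.

We can therefore choose countable ordinals $i_0<i_1<\cdots$ and elements
$$
c_n\in M_{i_{n+1}}\cap I,\qquad d_n\in M_{i_{n+1}}\setminus I
$$
such that $M_{i_n}$ does not separate $c_n$ from $d_n$. Put
$\delta=\sup_n i_n$. By Claim \ref{gap} for $X=\{c_n:n\in\omega\}$, some
$e\in I$ is greater than every $c_n$. The initial segment $\{y:y<e\}$
shows that $\{e\}$ separates $c_n$ from $d_n$ for all $n$. These pairs lie
in $M_\delta$, and $M_\delta\prec^* M$ by (a). Hence a single finite set
$A\subset M_\delta$ separates $c_n$ from $d_n$ for all $n$. By continuity
$A\subset M_{i_n}$ for some $n$, contrary to the choice of $c_n$ and $d_n$.
\qed

This proves Theorem \ref{main}, and with it Theorem \ref{arithmetic}.

\begin{center}
{\bf References.}
\end{center}

[1] A. Enayat, Models of set theory: extensions and dead-ends,
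arXiv:2406.14790.

[2] W. Hodges, Model Theory, Cambridge University Press, 1993.

[3] L. Kirby and J. Paris, Initial segments of models of Peano's axioms,
in: Set Theory and Hierarchy Theory V, Lecture Notes in Mathematics 619,
Springer, 1977, pp. 211--226.

[4] R. Kossak and J. H. Schmerl, The Structure of Models of Peano
Arithmetic, Oxford University Press, 2006.

[5] S. Shelah, Models with second-order properties II. Trees with no
undefined branches, Annals of Mathematical Logic 14 (1978), pp. 73--87.

[6] S. Shelah, Models with second order properties IV. A general method
and eliminating diamonds, Annals of Pure and Applied Logic 25 (1983),
pp. 183--212.

[7] S. Shelah and A. Tsuboi, Definability of initial segments, Notre Dame
Journal of Formal Logic 43 (2002), pp. 65--73. arXiv:math/0104277.

\end{document}
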